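\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{A short proof of the relative volume comparison of Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this paper, we give a short proof of the relative volume comparison theorem of Tian and Zhang. The proof combines the global monotonicity of Perelman's entropy with an elementary logarithmic Harnack inequality. It needs no heat kernel estimate, no Sobolev inequality and no comparison geometry.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we show that the relative volume comparison of Tian--Zhang \cite{TiZh18} follows quickly from Perelman's entropy formula and the Bochner formula. The main point is that a test function for the entropy can be evolved backward by the conjugate heat equation and then forward by the heat equation. After this round trip, every distance and volume in the entropy estimate is measured at the final time, so the monotonicity formula does not have to be localized.

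Throughout, $M$ is a compact $m$-manifold without boundary. Passing to a component, we take it to be connected. We consider a smooth solution of Hamilton's Ricci flow \cite{Ha82},
\begin{equation}
\frac{\partial}{\partial t}g(t)=-2\Ric(g(t)),
\end{equation}
and write $R$ for the scalar curvature and $d_t$ for the distance of $g(t)$.

Let us recall some history. Perelman \cite[Theorem 8.2]{Pe02} proved that a single noncollapsed initial ball, on which the curvature stays bounded, prevents local collapsing at a later time within a bounded distance of its center. Q.~S.~Zhang \cite{ZhQi} and B.~Wang \cite{Wa17} weakened the curvature assumptions by localizing the entropy. Tian and Zhang then obtained the following relative form, which remains useful when the initial ball is collapsed. It is the main theorem (Theorem 1.2) of their paper.

\begin{theorem}[Tian--Zhang \cite{TiZh18}]\label{main}
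Given $m$ and $A\ge1$, there is $\kappa=\kappa(m,A)>0$ with the following property. Suppose that $g(t)$, $0\le t\le r_0^2$, is a Ricci flow on a compact $m$-manifold and
\begin{equation}\label{Ricci}
|\Ric|\le r_0^{-2}\quad\mbox{on }B_{g(0)}(x_0,r_0)\times[0,r_0^2].
\end{equation}
If $0<r\le r_0$, $B_{g(r_0^2)}(x,r)\subset B_{g(r_0^2)}(x_0,Ar_0)$ and
\begin{equation}\label{scalar}
R(\cdot,r_0^2)\le r^{-2}\quad\mbox{on }B_{g(r_0^2)}(x,r),
\end{equation}
then
\begin{equation}\label{comparison}
\frac{\vol_{g(r_0^2)}(B_{g(r_0^2)}(x,r))}{r^m}\ge\kappa\,\frac{\vol_{g(0)}(B_{g(0)}(x_0,r_0))}{r_0^m}.
\end{equation}
\end{theorem}

We know of two earlier approaches. The original proof uses a minimizer of the local entropy, a localized form of Perelman's differential Harnack inequality, and the local Sobolev inequality under a Ricci lower bound. It also requires a lower bound for the heat kernel, which is derived from a Cheeger--Yau type comparison, the Kuang--Zhang Harnack inequality and a barrier argument.

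The second approach rests on Bamler's theory of the pointed Nash entropy \cite{Ba20}. Jian--Song \cite[Proposition 3.2]{JiSo21} used it to prove a slightly weaker form of Theorem \ref{main}; see also \cite{Ji21}. Chan--Ma--Zhang \cite[Theorem 1.1 and Corollary 1.4]{ChMaZh21} bounded the local entropy from below by the volume of a ball in the same time slice, without any curvature assumption. Theorem \ref{main} can be deduced from their estimate. These arguments take as input Bamler's gradient estimate for the Nash entropy and his upper volume bound \cite[Theorems 5.9 and 8.1]{Ba20}. Those in turn depend on gradient bounds for the heat kernel and on the Poincar\'e inequality of Hein--Naber \cite{HeNa14}.

The work of Chan--Ma--Zhang is the closest to ours. Like them, we apply the global entropy formula to an arbitrary test function and arrive at a statement about one time slice.

\begin{theorem}\label{slice}
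Let $g(t)$, $0\le t\le r_0^2$, be any Ricci flow on a compact $m$-manifold. If $0<r\le r_0$ and {\rm(\ref{scalar})} holds, then for every $D>0$,
\begin{equation}
\frac{\vol_{g(r_0^2)}(B_{g(r_0^2)}(x,r))}{r^m}\ge c(m)\,e^{-(D+1)^2/2}\,\frac{\vol_{g(r_0^2)}(B_{g(r_0^2)}(x,Dr_0))}{r_0^m},
\end{equation}
where $c(m)=\exp(-2^{m+5}-5m)$.
\end{theorem}

Up to the values of the constants, Theorem \ref{slice} also follows from \cite{Ba20} and \cite{ChMaZh21}. Our contribution is the proof, in which the theory of the pointed Nash entropy is replaced by one application of a logarithmic Harnack inequality. Apart from basic facts about linear parabolic equations and the standard evolution equations, the only result we quote is Perelman's monotonicity formula (\ref{monotone}).

\begin{remark}
The logarithmic Harnack inequality is not new, although we include its short proof. For a fixed metric it goes back to Bobkov--Gentil--Ledoux \cite{BoGeLe01} and F.-Y.~Wang \cite{WaFY10}; for evolving metrics see Kopfer--Sturm \cite[Theorem 1.3]{KoSt19} and the references there. The idea of using it to bound the Boltzmann entropy of a heat flow also comes from the static theory. It appears in the semigroup proof of the HWI inequality \cite{BoGeLe01, BaGeLe12}, and our estimate (\ref{LlogL}) is a Ricci flow version of the $L\log L$ estimate of Ambrosio--Gigli--Savar\'e \cite[Theorem 4.8]{AmGiSa15}. Recently, Li--Qu--Song--Wu \cite{LQSW26} used related Harnack inequalities to prove volume doubling when the scalar curvature is bounded on the whole space-time.
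\end{remark}

The paper is organized as follows. In Section 2 we bound the entropy of a suitable test function from above by the volume ratio of a small ball. In Section 3 we bound the entropy of every test function from below in terms of the volume of an arbitrary ball. In Section 4 we combine the two bounds to prove both theorems. Section 5 contains some comments on the method.

\section{Entropy and Ricci flow}

For a metric $g$ on $M$, a \emph{test function} is a nonnegative Lipschitz function $u$ with $\int_Mu^2dv_g=1$. For $\tau>0$, Perelman's entropy is
\begin{equation}\label{W}
\mathcal{W}(g,u,\tau)=\int_M\Big(\tau\big(Ru^2+4|\nabla u|^2\big)-u^2\log u^2\Big)dv_g-\frac m2\log(4\pi\tau)-m.
\end{equation}

\subsection{Entropy upper bound}

The first lemma concerns a fixed metric. It is Perelman's cut-off argument, with a choice of scale as in \cite[Remark 13.13]{KlLo08}.

\begin{lemma}\label{upper}
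Suppose that $R\le r^{-2}$ on $B(x,r)$. Then there are $\rho\in(0,r]$ and a test function $u$ vanishing outside $B(x,r)$ such that
\begin{equation}
\mathcal{W}(g,u,\rho^2)\le\log\frac{\vol(B(x,r))}{r^m}+2^{m+5}.
\end{equation}
\end{lemma}

\begin{proof}
Put $V(s)=\vol(B(x,s))$. The quotient $V(s)/s^{m+1}$ tends to infinity as $s\to0$, so among the radii $r,r/2,r/4,\dots$ there is one, say $\rho$, at which it is smallest. Comparing $\rho$ with $\rho/2$ and with $r$ gives
\begin{equation}\label{scale}
V(\rho)\le2^{m+1}V(\rho/2),\qquad\frac{V(\rho)}{\rho^m}\le\frac{V(r)}{r^m}.
\end{equation}
Let $\eta=\max\{1-d(x,\cdot)/\rho,\,0\}$ and $u=\eta/\|\eta\|_{L^2}$. We have
$$\int_M|\nabla\eta|^2dv\le\rho^{-2}V(\rho),\qquad\int_M\eta^2dv\ge\frac14V(\rho/2)\ge2^{-m-3}V(\rho).$$
Since $\rho^2R\le1$ on $B(x,\rho)$, it follows that
$$\rho^2\int_M\big(Ru^2+4|\nabla u|^2\big)dv\le1+2^{m+5}.$$
Jensen's inequality for the probability measure $u^2dv$ gives
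$$-\int_Mu^2\log u^2\,dv=\int_{B(x,\rho)}\log(u^{-2})\,u^2dv\le\log V(\rho).$$
Substituting into (\ref{W}), we get $\mathcal{W}(g,u,\rho^2)\le\log(V(\rho)/\rho^m)+2^{m+5}$. The second inequality in (\ref{scale}) finishes the proof.
\end{proof}

\subsection{Monotonicity under Ricci flow}

Now let $g(t)$, $0\le t\le1$, be a Ricci flow on $M$ and put $\Box=\frac{\partial}{\partial t}-\triangle_{g(t)}$. Recall that $\frac{\partial}{\partial t}dv=-R\,dv$ and $\Box R=2|\Ric|^2\ge\frac2mR^2$. The maximum principle gives $R\ge-\frac m{2t}$, and in particular
\begin{equation}\label{Rlower}
R\ge-m\quad\mbox{on }M\times[\tfrac12,1].
\end{equation}

Let $u$ be a smooth positive test function for $g(1)$. Let $v>0$ solve the conjugate heat equation
\begin{equation}\label{conjugate}
-\frac{\partial}{\partial t}v=\triangle v-Rv,\qquad v(1)=u^2.
\end{equation}
Whenever $\Box f=0$, we have
\begin{equation}\label{duality}
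\frac{d}{dt}\int_Mfv\,dv_{g(t)}=\int_M(v\triangle f-f\triangle v)\,dv_{g(t)}=0.
\end{equation}
Taking $f=1$ shows that $v(t)$ has integral $1$ at all times. Perelman's entropy formula \cite[(3.4)]{Pe02} implies that, for every $\tau>0$ and $0\le t\le1$,
\begin{equation}\label{monotone}
\mathcal{W}\big(g(1),u,\tau\big)\ge\mathcal{W}\big(g(t),\sqrt{v(t)},\tau+1-t\big).
\end{equation}

\section{Entropy lower bound via the heat equation}

In this section $g(t)$, $0\le t\le1$, is an arbitrary Ricci flow on $M$. For $\varphi\in C^\infty(M)$ and $0\le s\le1$, let $P_s\varphi$ denote the value at time $1$ of the solution of
$$\Box f=0,\qquad f(s)=\varphi.$$
For this solution, the Ricci term in the Bochner formula cancels the term coming from the variation of the metric, so $\Box|\nabla f|^2=-2|\nabla^2f|^2\le0$. By the maximum principle,
\begin{equation}\label{gradient}
|\nabla P_s\varphi|^2_{g(1)}\le P_s\big(|\nabla\varphi|^2_{g(s)}\big).
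\end{equation}

\subsection{Logarithmic Harnack inequality}

\begin{lemma}\label{Harnack}
For every smooth positive function $w$ on $M$ and all $y,z\in M$,
\begin{equation}
P_{1/2}(\log w)(z)\le\log\big(P_{1/2}w(y)\big)+\frac12d_1(y,z)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $h>0$ solve $\Box h=0$ with $h(\frac12)=w$, and put
$$\Phi_s=P_s\big(\log h(s)\big),\qquad\tfrac12\le s\le1.$$
This smooth family joins $\Phi_{1/2}=P_{1/2}(\log w)$ to $\Phi_1=\log P_{1/2}w$. Since $\Box\log h=|\nabla\log h|^2$, Duhamel's formula and (\ref{gradient}) give
$$\frac{\partial}{\partial s}\Phi_s=P_s\big(|\nabla\log h(s)|^2_{g(s)}\big)\ge|\nabla\Phi_s|^2_{g(1)}.$$
Let $d=d_1(y,z)$, and let $\gamma:[\frac12,1]\to M$ be a minimal geodesic of $g(1)$ from $z$ to $y$. Its speed is $2d$, so
$$\frac{d}{ds}\Phi_s(\gamma(s))\ge|\nabla\Phi_s|^2_{g(1)}-2d\,|\nabla\Phi_s|_{g(1)}\ge-d^2.$$
Integrating over $[\frac12,1]$ gives $\Phi_1(y)-\Phi_{1/2}(z)\ge-d^2/2$, as required.
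\end{proof}

\subsection{Entropy lower bound}

The next lemma is the key estimate.

\begin{lemma}\label{lower}
Let $B=B_{g(1)}(x,D)$ be any ball and let $0<\tau\le1$. Every test function $u$ for $g(1)$ satisfies
\begin{equation}\label{key}
\mathcal{W}(g(1),u,\tau)\ge\log\vol_{g(1)}(B)-\frac12\int_M\big(D+d_1(x,\cdot)\big)^2u^2dv_{g(1)}-5m.
\end{equation}
\end{lemma}

\begin{proof}
By mollifying, adding a small constant and normalizing, we can approximate $u$ uniformly and in $W^{1,2}$ by smooth positive test functions. Both sides of (\ref{key}) are continuous under this convergence. So we may assume that $u$ is smooth and positive.

We first go backward in time. Let $v$ solve (\ref{conjugate}) and put $w=v(\frac12)$. Apply (\ref{monotone}) with $t=\frac12$, discard the gradient term, and use (\ref{Rlower}) and $\tau+\frac12\le\frac32$. Since $\log(6\pi)<3$, we obtain
\begin{align}
\mathcal{W}(g(1),u,\tau)&\ge-\frac{3m}2-\int_Mw\log w\,dv_{g(1/2)}-\frac m2\log(6\pi)-m\nonumber\\
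&\ge-\int_Mw\log w\,dv_{g(1/2)}-4m.\label{backward}
\end{align}

Next we go forward. Let $h>0$ solve $\Box h=0$ with $h(\frac12)=w$. Its integral at time $\frac12$ is $1$, and by (\ref{Rlower}),
$$\frac{d}{dt}\int_Mh\,dv_{g(t)}=-\int_MRh\,dv_{g(t)}\le m\int_Mh\,dv_{g(t)}.$$
Hence $\int_Bh(1)\,dv_{g(1)}\le e^{m/2}$, and there is a point $y\in B$ with
\begin{equation}\label{point}
P_{1/2}w(y)=h(y,1)\le\frac{e^{m/2}}{\vol_{g(1)}(B)}.
\end{equation}

Finally, apply (\ref{duality}) to the solution of $\Box f=0$ with $f(\frac12)=\log w$. Then use Lemma \ref{Harnack}, followed by (\ref{point}) and $d_1(x,y)<D$. This gives
\begin{align}
\int_Mw\log w\,dv_{g(1/2)}&=\int_MP_{1/2}(\log w)\,u^2dv_{g(1)}\nonumber\\
&\le\log\big(P_{1/2}w(y)\big)+\frac12\int_Md_1(y,\cdot)^2u^2dv_{g(1)}\nonumber\\
&\le\frac m2-\log\vol_{g(1)}(B)\nonumber\\
&\qquad+\frac12\int_M\big(D+d_1(x,\cdot)\big)^2u^2dv_{g(1)}.\label{LlogL}
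\end{align}
Together with (\ref{backward}), this proves (\ref{key}).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{slice}}

Both statements are invariant under parabolic rescaling, so we take $r_0=1$.

\begin{proof}[Proof of Theorem \ref{slice}]
Let $\rho$ and $u$ be given by Lemma \ref{upper} for the ball $B_{g(1)}(x,r)$. Then $\rho\le r\le1$, and $d_1(x,\cdot)\le1$ wherever $u\ne0$. Applying Lemma \ref{lower} with $\tau=\rho^2$, we get
\begin{align*}
\log\frac{\vol_{g(1)}(B_{g(1)}(x,r))}{r^m}+2^{m+5}&\ge\mathcal{W}(g(1),u,\rho^2)\\
&\ge\log\vol_{g(1)}(B_{g(1)}(x,D))-\frac{(D+1)^2}2-5m.
\end{align*}
Exponentiating gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $B_0=B_{g(0)}(x_0,1)$. By (\ref{Ricci}) we have $\Ric\ge-g$ and $R\le m$ on $B_0\times[0,1]$. Integrating the evolution equations of the metric and of the volume form gives
$$g(1)\le e^2g(0),\qquad dv_{g(1)}\ge e^{-m}dv_{g(0)}\qquad\mbox{on }B_0.$$
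A minimal $g(0)$-geodesic from $x_0$ to a point of $B_0$ stays in $B_0$, so its $g(1)$-length is less than $e<3$. Since $d_1(x,x_0)<A$, it follows that $B_0\subset B_{g(1)}(x,A+3)$. Therefore
$$\vol_{g(1)}(B_{g(1)}(x,A+3))\ge\vol_{g(1)}(B_0)\ge e^{-m}\vol_{g(0)}(B_0).$$
Theorem \ref{slice} with $D=A+3$ now gives (\ref{comparison}) with
\[
\kappa(m,A)=\exp\Big(-2^{m+5}-6m-\frac{(A+4)^2}2\Big).\qedhere
\]
\end{proof}

\begin{remark}
Our bound for $-\log\kappa$ is quadratic in $A$, while the bound computed in \cite{TiZh18} is $C(m)e^{C(m)A^2}$. The Nash entropy method \cite{JiSo21, ChMaZh21} gives a bound that is linear in $A$. We do not recover this refinement, which is not part of Theorem \ref{main}.
\end{remark}

\section{Further discussions}

In \cite{TiZh18} the Ricci bound (\ref{Ricci}) serves to show that a definite part of the mass of $v$ lies near $x_0$ at an earlier time, where a Sobolev inequality is available. In the proof above we never need to know where this mass lies. The point $y$ in (\ref{point}) is found by averaging, and Lemma \ref{Harnack} involves only the final distance $d_1$.

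As a result, (\ref{Ricci}) enters only in the last step, to show that $B_0$ keeps a bounded diameter and a definite fraction of its volume. For $r_0=1$ it can be replaced by
$$\Ric\ge-Kg,\qquad R\le mK\qquad\mbox{on }B_0\times[0,1],$$
for any $K\ge0$. One takes $D=A+e^K$ and replaces $e^{-m}$ by $e^{-mK}$, so that $\kappa$ depends also on $K$. In particular, the same argument proves Perelman's theorem \cite[Theorem 8.2]{Pe02} on compact manifolds without the reduced volume.

\end{document}
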